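\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Upper bounds for the covering radius of lattice points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis, we show that the integer points on the sphere of radius $\sqrt n$, with $n\not\equiv7\pmod 8$ squarefree, equidistribute in every cap of angular radius at least $n^{-1/8}(\log n)^{-1/8+\varepsilon}$. This takes the covering radius below the scale that can be reached from the Lindel\"of Hypothesis or from the conjectured size of the variance.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $n\not\equiv 7\pmod 8$ be a squarefree positive integer, and let $\mathcal E_n\subset S^2$ consist of the points $x/\sqrt n$ with $x\in\mathbb Z^3$ and $x_1^2+x_2^2+x_3^2=n$. We study the covering radius
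\[
M_n=\max_{w\in S^2}\ \min_{x\in\mathcal E_n}\operatorname{dist}(w,x).
\]
By a theorem of Gauss, the number of points is
\begin{equation}\label{gauss}
N_n=\#\mathcal E_n\asymp \sqrt n\,L(1,\chi),
\end{equation}
where $\chi$ is the quadratic character of $\mathbb Q(\sqrt{-n})$. We write $\sigma$ for the uniform probability measure on $S^2$ and $Z_n(\Omega)$ for the number of points of $\mathcal E_n$ in a set $\Omega$.

Following work of Linnik \cite{Lin}, the sets $\mathcal E_n$ were shown to equidistribute by Duke \cite{Duk} and by Golubeva and Fomenko \cite{GF}. Thus $M_n\to0$, but the true rate is unknown. Bourgain, Rudnick, and Sarnak \cite{BRS} predict that
\begin{equation}\label{conj}
M_n=N_n^{-1/2+o(1)},
\end{equation}
as for random points. Unconditionally, Humphries and Radziwi\l\l\ \cite{HR} obtain $M_n\le N_n^{-1/12+o(1)}$ for $n\equiv3\pmod 8$. The Lindel\"of Hypothesis for $\mathrm{GL}(2)$ gives $M_n\le N_n^{-1/4+o(1)}$; see \cite{BRS}.

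The last estimate comes from the variance of $Z_n(\Omega)$ as a small cap $\Omega$ is rotated at random, which is conjectured in \cite{BRS} to be asymptotic to $N_n\sigma(\Omega)$. Assuming the Generalized Riemann Hypothesis (GRH), Shubin \cite{Shu} proved an upper bound of this order by the methods of Soundararajan \cite{Sou} and Harper \cite{Har}. An empty cap of twice the radius of $\Omega$ contributes $N_n^2\sigma(\Omega)^3$ to the variance, so his theorem implies
\begin{equation}\label{barrier}
M_n\ll N_n^{-1/4}.
\end{equation}
Even the conjectured asymptotic formula for the variance would give nothing better by this argument. We show that \eqref{barrier} can nevertheless be improved. For us, GRH refers to Dirichlet $L$-functions, Hecke $L$-functions of imaginary quadratic fields, and the $L$-functions of holomorphic newforms and of their symmetric squares.

\begin{theorem}\label{th1}
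Assume GRH. Let $\varepsilon>0$, let $n\not\equiv7\pmod8$ be large and squarefree, and put $E=n^{1/4}(\log n)^{-1/4+\varepsilon}$. Then every cap $\Omega\subset S^2$ satisfies
\[
Z_n(\Omega)=N_n\sigma(\Omega)+O_\varepsilon\Big(E+E^{2/3}\big(N_n\sigma(\Omega)\big)^{1/3}\Big).
\]
In particular,
\[
M_n\ll_\varepsilon N_n^{-1/4}(\log N_n)^{-1/8+\varepsilon}.
\]
\end{theorem}

It follows that the spherical cap discrepancy of $\mathcal E_n$ is $O(n^{-1/6}(\log n)^{-1/6+\varepsilon})$. A band around the equator is the difference of two caps, so every large $n$ as above has a representation
\[
n=x_1^2+x_2^2+x_3^2\qquad\text{with}\qquad |x_3|\le n^{1/3}(\log n)^{-1/6+\varepsilon}.
\]
Linnik \cite{Lin} conjectured that $|x_3|\le n^\varepsilon$ is possible, while the Lindel\"of Hypothesis yields $|x_3|\le n^{1/3+\varepsilon}$ (see \cite{HR}). Our gain is a power of the logarithm only. Both \eqref{conj} and Linnik's conjecture remain open.

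Theorem \ref{th1} rests on a bound for the zonal sums
\[
S_k(w)=\sum_{x\in\mathcal E_n}P_k(x\cdot w),
\]
where $P_k$ is the Legendre polynomial of degree $k$.

\begin{theorem}\label{th2}
Assume GRH. Let $\delta,\varepsilon>0$, and let $n\not\equiv7\pmod8$ be large and squarefree. Then
\[
S_k(w)\ll_{\delta,\varepsilon} n^{1/4}(\log n)^{-1/4+\varepsilon}
\]
uniformly for $n^\delta\le k\le n$ and $w\in S^2$.
\end{theorem}

To prove this, we expand $(2k+1)S_k(w)$ as $\sum_\phi W_\phi\,\phi(w)$, where $\phi$ runs over Hecke eigenfunctions and $W_\phi$ is a Weyl sum. Cauchy's inequality at this point leads back to the variance. It is wasteful because $W_\phi^2$ and $\phi(w)^2$ have their mass on different sets of eigenfunctions, which can be told apart by their Hecke eigenvalues at small primes. For $W_\phi^2$, which is essentially a central $L$-value, we locate the mass by Soundararajan's method \cite{Sou}.

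Logarithmic savings of this kind were used by Lester and Radziwi\l\l\ \cite{LR} and by Blomer and Brumley \cite{BB} in problems where both factors are square roots of $L$-values. Separating two factors by a weight built from small primes is a device found in \cite{RS,BBR}. Our difficulty is that $w$ is arbitrary, so $\phi(w)^2$ is not an $L$-value. We show in Lemma \ref{local} that, for every $w$, the Hecke eigenvalues weighted by $\phi(w)^2$ follow a mixture of laws indexed by Hecke characters of a single quadratic field. That the rotations nearly fixing a point lie in one field is familiar from work on sup-norms and quantum limits \cite{IS,BL}, and the resulting bias at CM points was exploited by Mili\'cevi\'c \cite{Mil}. The trivial character requires a different weight from the others, and we use the minimum of the two weights.

Theorem \ref{th1} follows from Theorem \ref{th2} by a smoothing argument, which is given in the last section.

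\section{An inequality for the Weyl sums}

From now on $n$ is large, $1\le k\le n$, and $p$ denotes a prime. We put $\log_2n=\log\log n$ and $\log_3n=\log\log_2n$. Implied constants may depend on $\delta$ and $\varepsilon$, but never on $n$, $k$, or $w$.

Identify $\mathbb R^3$ with the pure quaternions, and let $\mathcal O$ be the Hurwitz order. Its elements have the form $\gamma=(b+y)/2$ with $b\in\mathbb Z$ and $y\in\mathbb Z^3$. For odd $\ell$, the set $\mathcal O(\ell)$ of elements of norm $\ell$ has cardinality $24\sum_{d\mid\ell}d$. Define
\[
T_\ell\phi(w)=\frac1{24\sqrt\ell}\sum_{\gamma\in\mathcal O(\ell)}\phi(\gamma w\gamma^{-1}).
\]
On the spherical harmonics of degree $k$, the operator $T_1$ is the orthogonal projection onto the $\mathcal O^\times$-invariant subspace, and $T_\ell=T_1T_\ell T_1$. This subspace has a basis $\B_k$ of real joint eigenfunctions, orthonormal with respect to $\sigma$. We write $T_\ell\phi=\lambda_\phi(\ell)\phi$ and
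\[
W_\phi=\sum_{x\in\mathcal E_n}\phi(x),\qquad Y_\phi=W_\phi^2/\sqrt n.
\]
Since $\mathcal E_n$ is stable under $\mathcal O^\times$, the addition theorem gives
\begin{equation}\label{expand}
(2k+1)S_k(w)=\sum_{\phi\in\B_k}W_\phi\,\phi(w),\qquad \sum_{\phi\in\B_k}\phi(w)^2\le 2k+1 .
\end{equation}

By Eichler's correspondence, the $\lambda_\phi(\ell)$ are the normalized Hecke eigenvalues of a newform $f$ of weight $2k+2$ and level $2$. In particular $|\lambda_\phi(p)|\le2$ by Deligne's theorem. Waldspurger's formula \cite{Wal}, in the explicit form given in \cite[\S5]{BRS} (see also \cite{HR,Shu}), implies that
\begin{equation}\label{wald}
Y_\phi\ll\frac{|L(\frac12,f)\,L(\frac12,f\otimes\chi)|}{L(1,\operatorname{sym}^2f)}
\end{equation}
with an absolute constant.

We shall often use the following consequence of GRH. Let $L(s)$ be one of the $L$-functions named in the introduction. Suppose that it is entire, has analytic conductor $n^{O(1)}$, and has coefficients $c(p)$ at the primes. Then $\sum_{p\le y}c(p)\log p\ll\sqrt y\log^2(ny)$ by \cite[Theorem 5.15]{IK}. Treating the primes up to $(\log n)^6$ trivially, we obtain
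\begin{equation}\label{primes}
\sum_{p\le y}\frac{c(p)}p\ll\log_3n\quad(y\ge2),\qquad\text{and}\qquad \log|L(1)|\ll\log_3n .
\end{equation}
The first bound persists if we omit the primes dividing an integer of size $n^{O(1)}$, because their reciprocals sum to $O(\log_3n)$. By \eqref{gauss} and \eqref{primes},
\begin{equation}\label{size}
N_n=\sqrt n\,(\log_2n)^{O(1)}.
\end{equation}

\begin{lemma}\label{ineq}
Assume GRH, and put $\omega_x(m)=m^{-1/\log x}\log(x/m)/\log x$. For $\phi\in\B_k$ and $e^2\le x\le n$ we have
\[
\log Y_\phi\le\sum_{100<p\le x}\frac{(1+\chi(p))\,\omega_x(p)\lambda_\phi(p)}{\sqrt p}-\log\log x+\frac{6\log n}{\log x}+O(\log_3n).
\]
In particular, $\log Y_\phi\le 7\log n/\log_2n$.
\end{lemma}

\begin{proof}
Let $L(s)$ be $L(s,f)$ or $L(s,f\otimes\chi)$, with local parameters $\alpha_p,\beta_p$ and analytic conductor $C$. Chandee's extension of Soundararajan's inequality \cite[Theorem 2.1, with $\lambda=1$]{Cha} states that
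\[
\log|L(\tfrac12)|\le\Re\sum_{p^j\le x}\frac{\alpha_p^j+\beta_p^j}{jp^{j/2}}\,\omega_x(p^j)+\frac{\log C}{\log x}+O(1).
\]
We add the two inequalities. The product of the conductors is $\ll k^4n^2\le n^6$. The terms with $p\le100$ or $j\ge3$ contribute $O(1)$. Since $\omega_x(p^2)=1+O(\log p/\log x)$, the remaining terms with $j=2$ contribute
\[
\sum_{100<p\le\sqrt x}\frac{(1+\chi(p)^2)(\lambda_\phi(p^2)-1)}{2p}+O(1)=-\log\log x+O(\log_3n),
\]
by \eqref{primes} for $\operatorname{sym}^2f$. The first assertion now follows from \eqref{wald} and the second bound in \eqref{primes}. For the last assertion, take $x=\log n$ and bound the sum over primes trivially.
\end{proof}

\section{Two sums over spherical harmonics}

The results of this section are unconditional. Let $\square(\ell)$ be the indicator function of the squares.

\begin{lemma}\label{trace}
For odd $\ell\le k^{1/10}$ we have
\[
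\frac{12}{2k+1}\sum_{\phi\in\B_k}\lambda_\phi(\ell)=\frac{\square(\ell)}{\sqrt\ell}+O(k^{-1/4}).
\]
\end{lemma}

\begin{proof}
The sum is the trace of $T_\ell$ on the harmonics of degree $k$. There are $2\,\square(\ell)$ real elements of $\mathcal O(\ell)$, and they act trivially. Any other $\gamma=(b+y)/2$ rotates through an angle $2\alpha$ with $|\sin\alpha|=|y|/(2\sqrt\ell)$. Its trace $\sin((2k+1)\alpha)/\sin\alpha$ is therefore at most $2\sqrt\ell$ in absolute value. The total error is $O(k^{-1}\sum_{d\mid \ell}d)$.
\end{proof}

For a Hecke character $\psi$ of a quadratic field, let $a_\psi(\ell)$ be the sum of $\psi$ over the integral ideals of norm $\ell$. In the next lemma we combine two consecutive degrees, which suppresses the rotations that carry $w$ close to $-w$.

\begin{lemma}\label{local}
Let $w\in S^2$. There exist an imaginary quadratic field $K$, an order in $K$ of discriminant $-\Delta$ with $\Delta\le16k^{1/10}$, a finite set $\Psi$ of unitary Hecke characters of $K$ modulo $\Delta$, and numbers $c_\psi\ge0$ with $\sum_{\psi\in\Psi} c_\psi\le1$, such that
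\[
\sum_{j=k}^{k+1}\ \sum_{\phi\in\B_j}\frac{\phi(w)^2}{2j+1}\,\lambda_\phi(\ell)=\sum_{\psi\in\Psi}c_\psi\frac{a_\psi(\ell)}{\sqrt\ell}+O(k^{-1/4})
\]
for all $\ell\le k^{1/10}$ coprime to $2\Delta$. Each $\psi\in\Psi$ has infinity type $(\gamma/\bar\gamma)^m$ with $|m|\le k+1$, and $a_\psi$ is real-valued.
\end{lemma}

\begin{proof}
Put $L=k^{1/10}$. By the addition theorem, the left-hand side equals
\begin{equation}\label{pretrace}
\frac1{24\sqrt\ell}\sum_{\gamma\in\mathcal O(\ell)}G(\gamma),\qquad G(\gamma)=(P_k+P_{k+1})(\cos\theta_\gamma),
\end{equation}
where $\theta_\gamma$ is the angle between $w$ and $\gamma w\gamma^{-1}$. Bernstein's inequality \cite[Theorem 7.3.3]{Sze} gives $P_j(\cos\theta)\ll(j\sin\theta)^{-1/2}$. Laplace's formula
\[
P_j(\cos t)=\frac1\pi\int_0^\pi(\cos t+i\sin t\cos u)^j\,du
\]
gives $|P_k(\cos t)-P_{k+1}(\cos t)|\le t$. Since $P_j(-x)=(-1)^jP_j(x)$, for $\theta_\gamma=\pi-t\ge\pi/2$ we get $G(\gamma)\ll\min(t,(kt)^{-1/2})\le k^{-1/3}$. Hence in all cases
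\begin{equation}\label{Gbound}
G(\gamma)\ll(k\theta_\gamma)^{-1/2}+k^{-1/3}.
\end{equation}

Call an element $\gamma=(b+y)/2$ of norm at most $L$ \emph{close} if $|y\times w|\le1/(8\sqrt L)$. Let $y,y'$ belong to two close elements. Both have length at most $2\sqrt L$, and resolving them along $w$ and $w^\perp$ shows that
\[
|y\times y'|\le\frac12+\frac1{64L}<1 .
\]
As $y\times y'\in\mathbb Z^3$, it vanishes. Thus all close elements lie in a single field $K=\mathbb Q(y_0)$, where $y_0\in\mathbb Z^3$ and $0<|y_0|^2\le4L$. (If all close elements are real, take $y_0=(1,0,0)$.) The order $\mathfrak o=\mathcal O\cap K$ contains $\mathbb Z[y_0]$, so its discriminant $-\Delta$ satisfies $\Delta\le16L$.

If $\gamma\in\mathcal O(\ell)$ lies outside $\mathfrak o$, then
\[
\theta_\gamma\ge|\gamma w\gamma^{-1}-w|=\frac{|y\times w|}{\sqrt\ell}\ge\frac1{8L},
\]
and so $G(\gamma)\ll k^{-1/3}$ by \eqref{Gbound}. These elements contribute $\ll k^{-1/3}L^{2/3}\le k^{-1/4}$ to \eqref{pretrace}.

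It remains to sum over $\mathfrak o$. Embed $K$ in $\mathbb C$. An element $\gamma\in K^\times$ rotates about the axis $y_0$ through the angle $\arg(\gamma/\bar\gamma)$. Now $g\mapsto P_j(w\cdot gw)$ is the diagonal matrix coefficient of a unit vector in the harmonics of degree $j$. Decomposing that vector under the rotations about $y_0$, we find that
\[
G(\gamma)=\sum_{|m|\le k+1}\pi_m\,(\gamma/\bar\gamma)^m\quad(\gamma\in K^\times),\qquad \pi_m\ge0,\qquad\sum_m\pi_m=2 .
\]

Let $I$ be the group of fractional ideals of $K$ coprime to $\Delta$. Let $I_0$ be the subgroup generated by the ideals $(\gamma)$ with $\gamma\in\mathfrak o$ coprime to $\Delta$. Then $I/I_0$ is the class group of $\mathfrak o$, of order $h$ say, and each integral ideal in $I_0$ has exactly $|\mathfrak o^\times|$ generators in $\mathfrak o$ (see \cite[\S7]{Cox}). If $(\gamma/\bar\gamma)^m$ is non-trivial on $\mathfrak o^\times$, its sum over $\mathfrak o\cap\mathcal O(\ell)$ vanishes. Otherwise it defines a character of $I_0$, which has $h$ extensions $\psi$ to $I$. These are Hecke characters modulo $\Delta$, and by orthogonality
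\[
\sum_{\gamma\in\mathfrak o\cap\mathcal O(\ell)}(\gamma/\bar\gamma)^m=\frac{|\mathfrak o^\times|}{h}\sum_\psi a_\psi(\ell).
\]
This proves the formula with $c_\psi=\pi_m|\mathfrak o^\times|/(24h)$, and these numbers sum to at most $1/2$. Finally, $\psi$ is trivial on rational ideals, so $\psi(\bar{\mathfrak a})=\overline{\psi(\mathfrak a)}$ and $a_\psi$ is real.
\end{proof}

\section{A random model for the Hecke eigenvalues}

In this section and the next two, we suppose that $n^\delta\le k\le n$. Define polynomials $Q_j$ by $Q_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. They are orthonormal for the Sato--Tate measure on $[-2,2]$, and $\lambda_\phi(p^j)=Q_j(\lambda_\phi(p))$ for odd $p$.

Let $a$ be a real multiplicative function with $|a(p^j)|\le j+1$, such as $\square$ or $a_\psi$. For $p>100$, the function
\[
\sum_{j\ge0}a(p^j)p^{-j/2}Q_j(x)
\]
is a probability density with respect to the Sato--Tate measure, since $\sum_{j\ge1}(j+1)^210^{-j}<1$. Let $X_p$ be independent random variables with these densities, and denote expectation by $\E_a$. If $X(\ell)=\prod_{p^j\|\ell}Q_j(X_p)$, then $\E_aX(\ell)=a(\ell)/\sqrt\ell$. In particular $\E_aX_p=a(p)/\sqrt p$ and $\E_aX_p^2=1+O(1/p)$. Hence, for any finitely supported real $t(p)$ with $|t(p)|\le2$,
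\begin{equation}\label{mgf}
\E_a\exp\Big(\sum_p\frac{t(p)X_p}{\sqrt p}\Big)\ll\exp\Big(\sum_p\frac{t(p)a(p)+\frac12t(p)^2}{p}\Big).
\end{equation}

Let $\mathcal P$ be a set of primes in an interval $(100,y]$. Let $\E=\sum_ac_a\E_a$ be a finite combination with $c_a\ge0$ and $\sum_ac_a\le1$. We say that a function $\nu\ge0$ on $\B_k\cup\B_{k+1}$ is \emph{modelled by $\E$ on $\mathcal P$} if
\[
\sum_\phi\nu(\phi)\lambda_\phi(\ell)=\E X(\ell)+O(k^{-1/4})
\]
for all $\ell\le k^{1/10}$ composed of primes in $\mathcal P$. The case $\ell=1$ shows that $\nu$ has total mass $O(1)$. By the Hecke relations, a product $\lambda_\phi(p_1)\cdots\lambda_\phi(p_j)$ is a sum of at most $2^j$ terms $\lambda_\phi(\ell)$ with $\ell\mid p_1\cdots p_j$, and the same identity holds for $X$. So if $y^j\le k^{1/10}$ and $|t(p)|\le\tau$, then
\begin{equation}\label{compare}
\sum_\phi\nu(\phi)\Big(\sum_{p\in\mathcal P}\frac{t(p)\lambda_\phi(p)}{\sqrt p}\Big)^j=\E\Big(\sum_{p\in\mathcal P}\frac{t(p)X_p}{\sqrt p}\Big)^j+O\big(k^{-1/4}(4\tau\sqrt y)^j\big).
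\end{equation}

We need a similar comparison for functions that are not polynomials. Set
\begin{equation}\label{params}
J=2\big\lceil(\log_2n)^4\big\rceil,\qquad z=k^{1/(10J)},\qquad\Theta=(\log_2n)^{3/2}.
\end{equation}

\begin{lemma}\label{transfer}
Let $\nu$ be modelled by $\E$ on a set of primes $\mathcal P\subset(100,z]$. For $t:\mathcal P\to[-1,1]^2$, put
\[
U_\phi=\sum_{p\in\mathcal P}\frac{t(p)\lambda_\phi(p)}{\sqrt p},\qquad U=\sum_{p\in\mathcal P}\frac{t(p)X_p}{\sqrt p}.
\]
Suppose that $F:\mathbb R^2\to(0,\infty)$ satisfies $F(0)\le\log n$ and $F(u)\le e^{3|u-v|}F(v)$ for all $u,v$. Then
\[
\sum_{|U_\phi|\le\Theta}\nu(\phi)F(U_\phi)\ll1+\E F(U).
\]
\end{lemma}

\begin{proof}
Let $\xi\in\mathbb R^2$ with $|\xi|\le\log_2n$. Since $|X_p|\le2$, Hoeffding's lemma gives $\E_a\exp(sX_p/\sqrt p)\le\exp((2|s|+2s^2)/p)$ for all real $s$. Hence
\[
\E\,\frac{(\xi\cdot U)^J}{J!}\le2^{-J}\,\E\cosh(2\xi\cdot U)\le2^{-J}e^{O((\log_2n)^3)}\ll e^{-(\log_2n)^3}.
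\]
By \eqref{compare}, the $j$th moments of $\xi\cdot U_\phi$ and $\xi\cdot U$ differ, for $j\le J$, by
\[
\ll k^{-1/4}(8\sqrt z\log_2n)^j\le k^{-1/4}z^J=k^{-3/20}.
\]
Since $e^{iu}=\sum_{j<J}(iu)^j/j!+O(u^J/J!)$ for real $u$, it follows that
\[
\sum_\phi\nu(\phi)e^{i\xi\cdot U_\phi}=\E e^{i\xi\cdot U}+O\big(e^{-(\log_2n)^3}\big).
\]
We insert this into the identity $e^{-|u|^2}=\frac1{4\pi}\int_{\mathbb R^2}e^{i\xi\cdot u-|\xi|^2/4}\,d\xi$, and bound the range $|\xi|>\log_2n$ trivially. Uniformly for $v\in\mathbb R^2$, this gives
\[
\sum_\phi\nu(\phi)e^{-|U_\phi-v|^2}=\E e^{-|U-v|^2}+O\big(e^{-(\log_2n)^2/4}\big).
\]
Now multiply by $F(v)$ and integrate over $|v|\le\Theta+1$. By the hypothesis on $F$, the integral of $F(v)e^{-|u-v|^2}$ over this disc is $\ll F(u)$ for every $u$, and is $\gg F(u)$ when $|u|\le\Theta$. The error term contributes $\ll\Theta^2e^{3\Theta}(\log n)\,e^{-(\log_2n)^2/4}\ll1$.
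\end{proof}

\section{Large values of the Weyl sums}

The estimates of this section serve to discard exceptional eigenfunctions, and we do not try to optimize the constants.

\begin{lemma}\label{moments}
Let $r$ be a positive integer, and let $y\ge100$ satisfy $y^{2r}\le k^{1/10}$. Let $t(p)$ be real with $|t(p)|\le2$, and let $v\ge\max\big(1,\sum_{100<p\le y}t(p)^2/p\big)$. Then for $V>0$,
\[
\#\Big\{\phi\in\B_k:\Big|\sum_{100<p\le y}\frac{t(p)\lambda_\phi(p)}{\sqrt p}\Big|\ge V\Big\}\ll k\Big(\frac{4rv}{V^2}\Big)^r.
\]
\end{lemma}

\begin{proof}
Under $\E_\square$, each $X_p$ is symmetric and bounded by $2$. Its moments are therefore non-negative and at most those of a centered Gaussian of variance $4$. Thus
\[
\E_\square\Big(\sum_{100<p\le y}\frac{t(p)X_p}{\sqrt p}\Big)^{2r}\le1\cdot3\cdots(2r-1)\,(4v)^r\le(4rv)^r.
\]
By Lemma \ref{trace}, we may apply \eqref{compare} with $\nu=12/(2k+1)$ on $\B_k$, $\nu=0$ on $\B_{k+1}$, and $\E=\E_\square$. The error is $O(k^{-3/20})$ since $8\sqrt y\le y$. Markov's inequality finishes the proof.
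\end{proof}

The proof of the next lemma follows Soundararajan \cite{Sou}.

\begin{lemma}\label{tail}
Assume GRH. For $V\ge4000\log_2n$, the number of $\phi\in\B_k$ with $\log Y_\phi\ge V$ is $O(ke^{-3V})$. Consequently,
\[
\sum_{\phi\in\B_k}Y_\phi^2\ll k(\log n)^{8000}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ineq}, we need only consider $V\le7\log n/\log_2n$. Put $x=n^{24/V}$, so that $(\log n)^3\le x\le n$, and put $y=x^{1/\log_2n}$. Split the sum over primes in Lemma \ref{ineq} as $A_1+A_2$, according as $p\le y$ or $p>y$. Since $6\log n/\log x=V/4$, the inequality $\log Y_\phi\ge V$ forces $A_1\ge V/4$ or $A_2\ge V/4$.

If $y\le100$, then $A_1=0$. Otherwise we apply Lemma \ref{moments} with $r=\lceil3V\rceil\le4V$ and $v=5\log_2n$. This is allowed because $y^{2r}\le n^{192/\log_2n}\le k^{1/10}$. The number of $\phi$ with $A_1\ge V/4$ is then
\[
\ll k\Big(\frac{1280\log_2n}{V}\Big)^r\le ke^{-3V}.
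\]
For $A_2$ we can take $v\ll\log_3n$ and $r=\lfloor\delta V/480\rfloor$, so that $x^{2r}\le n^{\delta/10}\le k^{1/10}$. The number of $\phi$ with $A_2\ge V/4$ is
\[
\ll k\Big(\frac{64rv}{V^2}\Big)^r\le k(\log_2n)^{-r/2}\le ke^{-3V}
\]
for large $n$. This proves the first assertion. The second follows by summing over unit ranges of $V$, since $\#\B_k\le2k+1$.
\end{proof}

\section{Proof of Theorem \ref{th2}}

Fix $w$, and let $K$, $\Delta$, and $\Psi$ be as in Lemma \ref{local}. Let $\eta$ be the quadratic character of $K$. With $z$ as in \eqref{params}, put
\[
\mathcal P=\{p:\ 100<p\le z,\ p\nmid n\Delta\}.
\]
Since $n$ is squarefree and $n>2\Delta$, some odd prime divides $n$ but not $\Delta$. At this prime $\chi$ is ramified, while $K$ and every $\psi\in\Psi$ are unramified. Hence $\chi\eta$ and all the characters $\psi\cdot(\chi\circ\mathrm{Norm})$ are non-trivial. By Mertens' theorem and \eqref{primes},
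\begin{equation}\label{orth}
\sum_{p\in\mathcal P}\frac1p=\log_2n+O(\log_3n),\qquad\sum_{p\in\mathcal P}\frac{c(p)}p\ll\log_3n .
\end{equation}
Here $c$ is any of $\chi$, $\eta$, $\chi\eta$, $a_\psi$, $\chi a_\psi$, with $\psi\in\Psi$ non-trivial.

Take $t=(t_1,t_2)$, where
\[
t_1(p)=\frac{1+\chi(p)}2,\qquad t_2(p)=\frac{\chi(p)-\eta(p)}2,
\]
and define $U_\phi=(U_{\phi,1},U_{\phi,2})$ and $U=(U_1,U_2)$ as in Lemma \ref{transfer}. Put $x=n^{1/(\varepsilon\log_2n)}$, so that $z<x\le n$. Lemma \ref{ineq} gives
\begin{equation}\label{main}
\log Y_\phi\le2U_{\phi,1}+A_\phi-(1-7\varepsilon)\log_2n,
\end{equation}
where
\[
A_\phi=\sum_{100<p\le x}\frac{s(p)\lambda_\phi(p)}{\sqrt p},\qquad s(p)=(1+\chi(p))\big(\omega_x(p)-\mathbf 1_{\mathcal P}(p)\big).
\]
We have $|s(p)|\le2$ for all $p$, and $s(p)\ll\log p/\log x$ on $\mathcal P$. Every other prime in the sum divides $n\Delta$ or lies in $(z,x]$. Therefore $\sum s(p)^2/p\ll\log_3n$.

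Let $\mathcal G$ be the set of $\phi\in\B_k$ with $|U_\phi|\le\Theta$ and $|A_\phi|\le\varepsilon\log_2n$. We first dispose of its complement. Apply Lemma \ref{moments} to each coordinate of $U_\phi$ with $r=\lfloor\log_2n\rfloor$, and to $A_\phi$ with $r=\lfloor\delta\varepsilon\log_2n/20\rfloor$. In each case $4rv/V^2\ll\log_3n/\log_2n$ and $r\gg\log_2n$. Hence $\#(\B_k\setminus\mathcal G)\ll k(\log n)^{-8004}$. By H\"older's inequality, \eqref{expand}, and Lemma \ref{tail},
\begin{equation}\label{bad}
\sum_{\phi\in\B_k\setminus\mathcal G}Y_\phi^{1/2}|\phi(w)|\le(2k+1)^{1/2}\Big(\sum_{\phi\in\B_k}Y_\phi^2\Big)^{1/4}\,\#(\B_k\setminus\mathcal G)^{1/4}\ll\frac k{\log n}.
\end{equation}

For the sum over $\mathcal G$ we introduce the weights
\begin{align*}
F(u)&=\min\big((\log n)^{-1/4}e^{u_1},\ (\log n)^{1/4}e^{u_2}\big),\\
F^*(u)&=\max\big((\log n)^{1/4}e^{u_1},\ (\log n)^{-1/4}e^{2u_1-u_2}\big).
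\end{align*}
Both satisfy the hypotheses of Lemma \ref{transfer}, and $F(u)F^*(u)=e^{2u_1}$. By \eqref{main} and Cauchy's inequality,
\begin{equation}\label{cauchy}
\sum_{\phi\in\mathcal G}Y_\phi^{1/2}|\phi(w)|\le(\log n)^{-1/2+4\varepsilon}\Big(\sum_{\phi\in\mathcal G}\phi(w)^2F(U_\phi)\Big)^{1/2}\Big(\sum_{\phi\in\mathcal G}F^*(U_\phi)\Big)^{1/2}.
\end{equation}

Consider the first sum on the right. On $\mathcal P$ we have $t_1^2=(1+\chi)/2$. So for non-trivial $\psi\in\Psi$, the estimates \eqref{mgf} and \eqref{orth} give
\[
\E_{a_\psi}e^{U_1}\ll(\log n)^{1/4+\varepsilon}.
\]
For trivial $\psi$ we have $a_\psi=1+\eta$ on $\mathcal P$, and
\[
t_2a_\psi+\tfrac12t_2^2=\tfrac12(\chi+\chi\eta-\eta-1)+\tfrac14(1-\chi\eta).
\]
In this case \eqref{mgf} and \eqref{orth} give
\[
\E_{a_\psi}e^{U_2}\ll(\log n)^{-1/4+\varepsilon}.
\]
Thus $\E_{a_\psi}F(U)\ll(\log n)^\varepsilon$ uniformly for $\psi\in\Psi$. By Lemma \ref{local}, the function $\nu(\phi)=\phi(w)^2/(2j+1)$, for $\phi\in\B_j$ and $j\in\{k,k+1\}$, is modelled by $\sum_\psi c_\psi\E_{a_\psi}$ on $\mathcal P$. Lemma \ref{transfer} and positivity now yield
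\begin{equation}\label{first}
\sum_{\phi\in\mathcal G}\phi(w)^2F(U_\phi)\ll k(\log n)^\varepsilon.
\end{equation}

For the second sum we use the model $\E_\square$, for which $a(p)=0$. We have $2t_1-t_2=1+\frac12\chi+\frac12\eta$, and its square equals $\frac32+\chi+\eta+\frac12\chi\eta$ on $\mathcal P$. Hence
\[
\E_\square e^{U_1}\ll(\log n)^{1/4+\varepsilon},\qquad\E_\square e^{2U_1-U_2}\ll(\log n)^{3/4+\varepsilon}.
\]
It follows that $\E_\square F^*(U)\ll(\log n)^{1/2+\varepsilon}$, and Lemmas \ref{trace} and \ref{transfer} give
\begin{equation}\label{second}
\sum_{\phi\in\mathcal G}F^*(U_\phi)\ll k(\log n)^{1/2+\varepsilon}.
\end{equation}

From \eqref{bad}--\eqref{second} we conclude that
\[
\sum_{\phi\in\B_k}|W_\phi\,\phi(w)|=n^{1/4}\sum_{\phi\in\B_k}Y_\phi^{1/2}|\phi(w)|\ll kn^{1/4}(\log n)^{-1/4+5\varepsilon}.
\]
In view of \eqref{expand}, this is the theorem with $5\varepsilon$ in place of $\varepsilon$. \qed

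\section{Deduction of Theorem \ref{th1} from Theorem \ref{th2}}

We pass from zonal sums to caps by a standard inequality of Erd\H os--Tur\'an type.

\begin{lemma}\label{smooth}
Let $\Omega$ be an open or closed cap with center $w$ and radius $R\le\pi/2$. For $0<\rho\le1/2$ we have
\[
Z_n(\Omega)-N_n\sigma(\Omega)\ll N_n\rho(R+\rho)+(R+\rho)^{1/2}\sum_{k\ge1}\frac{|S_k(w)|}{k^{1/2}(1+k\rho)^3}.
\]
\end{lemma}

\begin{proof}
The indicator function of the cap of radius $r$ about $w$ has the expansion $\sum_k(2k+1)h_r(k)P_k(x\cdot w)$, where $h_r(0)=\sin^2(r/2)$. For $k\ge1$,
\[
h_r(k)=\frac12\int_{\cos r}^1P_k(u)\,du=\frac{\sin^2r\;P_k'(\cos r)}{2k(k+1)}\ll r^{1/2}k^{-3/2},
\]
because $P_k'(\cos r)\ll k^{1/2}(\sin r)^{-3/2}$ (see \cite[Theorem 7.32.2]{Sze}). By the Funk--Hecke formula, averaging a function over caps of radius $\rho$ multiplies its component of degree $k$ by $h_\rho(k)/h_\rho(0)\ll(1+k\rho)^{-3/2}$.

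Apply this averaging twice to the indicator functions of the caps of radius $R\pm2\rho$ about $w$, and call the results $g_\pm$. If $R\le2\rho$, take $g_-=0$. Then $g_-\le\mathbf 1_\Omega\le g_+$, and $\int g_\pm\,d\sigma=\sigma(\Omega)+O(\rho(R+\rho))$. The functions $g_\pm$ are continuous and their expansions converge absolutely. Summing these expansions over $\mathcal E_n$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Passing to the complement if necessary, we may suppose that $\Omega$ has radius $R\le\pi/2$. Put
\[
R_0=(E/N_n)^{1/2},\qquad R_1=\max(R,R_0),\qquad\rho=R_0^{4/3}R_1^{-1/3}.
\]
Then $\rho\le R_1$, and \eqref{size} shows that $n^{-1/5}\le\rho\le n^{-1/9}$.

We split the sum in Lemma \ref{smooth} into three ranges. For $k<n^{1/100}$, the last assertion of Lemma \ref{ineq} and \eqref{expand} give $S_k(w)\ll n^{1/4+1/100}$, so this range contributes $O(n^{1/4+3/200})$. For $k>n$, the bound $|S_k(w)|\le N_n$ gives a contribution $\ll N_n\rho^{-3}n^{-5/2}\ll1$. By Theorem \ref{th2} with $\delta=1/100$, the remaining range contributes $O(E\rho^{-1/2})$. This dominates the other two bounds, since $\rho^{-1/2}\ge n^{1/18}$. Therefore
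\[
Z_n(\Omega)-N_n\sigma(\Omega)\ll N_n\rho R_1+E\,(R_1/\rho)^{1/2}=2E^{2/3}\big(N_nR_1^2\big)^{1/3}.
\]
As $N_nR_1^2\ll N_n\sigma(\Omega)+E$, the first assertion follows.

If $\Omega$ contains no point of $\mathcal E_n$, the first assertion forces $N_n\sigma(\Omega)\ll E$. Hence $M_n\ll(E/N_n)^{1/2}$, and the second assertion follows from \eqref{size}.
\end{proof}

\end{document}
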